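\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{defi}{\begin{Def} \rm}{\end{Def}}
\newtheorem{Not}[theorem]{Notation}
\newenvironment{notation}{\begin{Not} \rm}{\end{Not}}
\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vphi}{\varphi}
\newcommand{\vth}{\vartheta}
\renewcommand{\th}{\theta}

\begin{document}

\title{A short proof of the compatibility criterion\\ for Leonard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\bf Abstract.
\end{center}

\begin{quote}
Two Leonard pairs $A,A^*$ and $B,A^*$ are compatible when $A-B$ commutes with $A^*$.
Nomura and Terwilliger proved that this happens exactly when the two pairs have the same
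products $\vphi_i\phi_i$ $(1\le i\le d)$ of split sequences, and that for $d\ge3$ this
amounts to agreement in three scalars $\kappa$, $\vphi_1\phi_1$, $\vphi_d\phi_d$.
Their proof divides the Leonard pairs into five types and verifies an identity for each
type from closed forms. We give one short proof that works over every field, with no
types and no closed forms. Its key step is a three-line multiplication that uses Vajda's
identity for second-order recurrences. We also solve the three resulting equations for
all types at once.
\end{quote}

\section{Introduction}
\label{sec:intro}

Leonard pairs are due to Terwilliger \cite{T:Leonard}. They give a linear algebraic
setting for the theorem of Leonard \cite{L} and Bannai--Ito \cite[Theorem 5.1]{BI} on the
$q$-Racah polynomials and their relatives. Here is the definition. Call a tridiagonal
matrix irreducible if no zero occurs on its subdiagonal or superdiagonal. Two linear maps
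$A,A^*$ on a vector space of dimension $d+1$ over a field $\F$ form a Leonard pair if each
of them has an eigenbasis in which the matrix of the other is irreducible tridiagonal.
Such a pair has a parameter array
\begin{equation}
 (\{\th_i\}_{i=0}^d; \{\th^*_i\}_{i=0}^d; \{\vphi_i\}_{i=1}^d; \{\phi_i\}_{i=1}^d),
 \label{eq:parray}
\end{equation}
and for $d\ge3$ a fundamental constant $\beta$; both are recalled in
Section \ref{sec:pre}.

In \cite{NT}, Nomura and Terwilliger call Leonard pairs $A,A^*$ and $B,A^*$
{\em compatible} if $A-B$ commutes with $A^*$, and they then call $A-B$ a
{\em companion} of $A,A^*$. For $d\ge 3$ they define the {\em invariant value}
\begin{align}
 \kappa &= (\th_{i-1}-\th_{i+1})^2+(\beta+2)(\th_i-\th_{i-1})(\th_i-\th_{i+1})
 && (1\le i\le d-1).   \label{eq:kappa}
\end{align}
Their main theorem has two parts. Take $A^*=\text{diag}(\th^*_0,\ldots,\th^*_d)$, and take
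$A$, $B$ tridiagonal with subdiagonal entries $1$. The first part
\cite[Theorem 12.2]{NT} says that the two pairs are compatible if and only if they share
$\vphi_i\phi_i$ for $1\le i\le d$. The second part \cite[Theorem 14.3]{NT} says that for
$d\ge3$ they are compatible if and only if they share $\kappa$, $\vphi_1\phi_1$, and
$\vphi_d\phi_d$.

The only earlier proof that we know is the one in \cite{NT}. There the first part is read
off from a formula in \cite[Theorem 17.9]{T:qRacah}. The second part rests on a linear
relation among $\vphi_i\phi_i$, $\vphi_1\phi_1$, $\vphi_d\phi_d$, $\kappa$
\cite[Proposition 14.1]{NT}. The coefficients of that relation are listed separately for
the types I, II, III$^+$, III$^-$, IV. For each type the relation is checked by
substituting a closed form of \eqref{eq:parray} in seven variables, taken from
\cite{NT:balanced}, and the five calculations are left to the reader. The nonvanishing of
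the coefficient of $\kappa$ is also checked by type.

Our goal is a proof without this case analysis; the result is Theorem \ref{thm:main}.
The idea is as follows. Each of $\vphi_i$, $\phi_i$ has two linear expressions, one from
each end of the array. We expand $\vphi_i$ into two terms, and multiply each term by a
different expression for $\phi_i$. Vajda's identity then separates out a multiple of
$\kappa$. What remains is governed by a sequence that obeys the same linear recurrence as
the eigenvalues, so it is determined by three of its terms.

The proof quotes only the existence of the parameter array and of $\beta$, which are
needed to state the theorem. In particular, we reprove the formulas from
\cite{T:Leonard, T:qRacah} that \cite{NT} takes as input. A reader who accepts those
formulas can skip the proofs in Section \ref{sec:split}.

Here is the plan of the paper. Section \ref{sec:pre} sets up the notation.
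Section \ref{sec:rec} is about recurrent sequences, and Section \ref{sec:split} is about
the split sequences. Section \ref{sec:main} contains the main theorem.
Section \ref{sec:solve} is a supplement, in which we solve uniformly the three equations
that are solved by type in \cite[Sections 17, 20, 23, 26, 29]{NT}.

\section{Preliminaries}
\label{sec:pre}

Throughout, $\F$ is an arbitrary field and $d\ge1$. Square matrices have entries in $\F$,
with rows and columns indexed by $0,1,\ldots,d$. We fix
$A^*=\text{diag}(\th^*_0,\ldots,\th^*_d)$ with distinct diagonal entries. As in
\cite{NT}, $\Omega$ is the set of irreducible tridiagonal matrices $A$ with subdiagonal
entries $1$ such that $A,A^*$ is a Leonard pair. Any Leonard pair takes this form in a
suitably scaled eigenbasis of its second member.

\begin{lemma} {\rm (See \cite[Theorems 1.9, 3.2, Definition 3.10]{T:Leonard}.)}
\label{lem:parray}
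For $A\in\Omega$ the Leonard pair $A,A^*$ has a parameter array \eqref{eq:parray} with the
$\th^*_i$ in the given order. Such an array has the following properties.
\begin{itemize}
\item[\rm (i)]
The $\th_i$ are distinct, and the $\vphi_i$, $\phi_i$ are nonzero.
\item[\rm (ii)]
There is an invertible matrix $U$ with $AU=UL$ and $A^*U=UR$. Here $L$ is lower
bidiagonal with $L_{i,i}=\th_i$, $L_{i,i-1}=1$, and $R$ is upper bidiagonal with
$R_{i,i}=\th^*_i$, $R_{i-1,i}=\vphi_i$.
\item[\rm (iii)]
Statement {\rm (ii)} also holds, for some matrix $\tilde U$, with $\th_{d-i}$, $\phi_i$
in place of $\th_i$, $\vphi_i$.
\item[\rm (iv)]
If $d\ge3$ then there is $\beta\in\F$ such that
\begin{align*}
 \frac{\th_{i-2}-\th_{i+1}}{\th_{i-1}-\th_i}
 &=\frac{\th^*_{i-2}-\th^*_{i+1}}{\th^*_{i-1}-\th^*_i}=\beta+1 && (2\le i\le d-1).
\end{align*}
\end{itemize}
\end{lemma}

Parts (ii), (iii) define the split sequences $\{\vphi_i\}_{i=1}^d$, $\{\phi_i\}_{i=1}^d$.
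Part (iv) defines $\beta$, which depends only on $A^*$; a short proof of (iv) without
types is in \cite[Section 4]{TV}.

\begin{notation}  \label{notation}
From now on $A,B\in\Omega$, and \eqref{eq:parray} is a parameter array of $A,A^*$. We
write $a_i=A_{i,i}$ and $x_i=A_{i-1,i}$. A prime marks the corresponding scalar for
$B,A^*$.
\end{notation}

We use two standard symmetries (compare \cite[Theorem 1.11]{T:Leonard}). {\em Reversal}
keeps $A,A^*$ and exchanges (ii) with (iii). It replaces
$\th_i,\vphi_i,\phi_i$ by $\th_{d-i},\phi_i,\vphi_i$. The {\em flip} sends each matrix
$M$ to the matrix with $(i,j)$-entry $M_{d-j,d-i}$. It reverses products and preserves
all the matrix shapes above. So it takes $A,A^*$ to a Leonard pair of the same form, and
it replaces $a_i,\th_i,\th^*_i,\vphi_i,\phi_i$ by
$a_{d-i},\th_{d-i},\th^*_{d-i},\vphi_{d-i+1},\phi_{d-i+1}$.

\section{Recurrent sequences}
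\label{sec:rec}

In this section $d\ge3$, and we draw three consequences from
Lemma \ref{lem:parray}(iv). A sequence $f=\{f_i\}_{i=0}^d$ is {\em recurrent}
($\beta$-recurrent in \cite{T:Leonard}) if $f_{i-1}-\beta f_i+f_{i+1}$ is the same for all
$1\le i\le d-1$. Equivalently, its differences $g_i=f_i-f_{i-1}$ satisfy
\begin{equation}
  g_{i-1}-\beta g_i+g_{i+1}=0.   \label{eq:hom}
\end{equation}
The recurrent sequences form a vector space with coordinates $f_0,f_1,f_2$. This space
contains $\th=\{\th_i\}_{i=0}^d$, $\th^*=\{\th^*_i\}_{i=0}^d$, and the constants, and it
is closed under $f_i\mapsto f_{d-i}$.

\begin{defi}  \label{def:sigma}
Let $\sigma$ be the recurrent sequence with $\sigma_0=\sigma_1=0$ and $\sigma_2=1$. Put
\begin{align*}
 \vth_i&=\sum_{\ell=0}^{i-1}\frac{\th^*_\ell-\th^*_{d-\ell}}{\th^*_0-\th^*_d}
 && (0\le i\le d).
\end{align*}
\end{defi}

The summands satisfy \eqref{eq:hom}, so $\vth$ is recurrent. They cancel in pairs
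$\ell,d-\ell$, and a middle summand is $0$, so $\vth_{d-i+1}=\vth_i$ for $1\le i\le d$.
Thus $\vth_0=0$ and $\vth_1=\vth_d=1$. Neither symmetry changes $\vth$.

The next lemma is known; compare \cite[Section 9]{T:Leonard} and
\cite[Lemma 19.13]{T:notes}.

\begin{lemma}  \label{lem:ratio}
For a recurrent sequence $f$ and $1\le n\le d$,
\begin{align*}
 f_\ell-f_{n-\ell}&=\frac{f_0-f_n}{\th^*_0-\th^*_n}\,(\th^*_\ell-\th^*_{n-\ell})
 && (0\le \ell\le n).
\end{align*}
\end{lemma}

\begin{proof}
Let $k=\lfloor (n-1)/2\rfloor$. Since $\th^*_k\ne\th^*_{n-k}$, we can choose $c$ so that
$g_\ell=f_\ell-f_{n-\ell}-c(\th^*_\ell-\th^*_{n-\ell})$ vanishes at $\ell=k$. The term
$g_{k+1}$ equals $0$ for $n$ even and $-g_k$ for $n$ odd. So $\{g_\ell\}_{\ell=0}^n$ has
two consecutive zeros. It satisfies \eqref{eq:hom}, and therefore vanishes. Setting
$\ell=0$ identifies $c$.
\end{proof}

\begin{lemma}  \label{lem:three}
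We have
\begin{align}
 (\th^*_{n-1}-\th^*_1)\,\sigma_n&=(\th^*_n-\th^*_0)\,\sigma_{n-1} && (3\le n\le d),
 \label{eq:sigma}
\end{align}
and $\sigma_n\ne0$ for $2\le n\le d$. Moreover, there is exactly one recurrent sequence
$f$ with prescribed $f_0,f_1,f_d$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:ratio} with $f=\sigma$ and $\ell=1$ gives \eqref{eq:sigma}, and
$\sigma_n\ne0$ follows by induction. If $f_0=f_1=f_d=0$ then $f=f_2\sigma$ and
$f_2\sigma_d=0$, so $f=0$. This proves the last assertion, as the space has dimension $3$.
\end{proof}

Given a recurrent sequence $f$, extend its differences $g_i$ to all $i\ge1$ by
\eqref{eq:hom}, and put $\kappa(f)=g_2^2-g_1g_3$. The values of
$g_i^2-\beta g_ig_{i+1}+g_{i+1}^2$ at $i$ and $i+1$ both equal $g_{i+1}^2-g_ig_{i+2}$, so
all of its values equal $\kappa(f)$. For $f=\th$ this expression is the right side of
\eqref{eq:kappa}. Hence $\kappa=\kappa(\th)$.

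\begin{lemma}  \label{lem:vajda}
For $f$ and $g$ as above,
\begin{align}
 (f_i-f_0)(f_j-f_0)&=g_1\sum_{k=1}^i\sum_{\ell=1}^j g_{k+\ell-1}
   +\sigma_i\sigma_j\,\kappa(f) && (1\le i,j\le d).   \label{eq:sum}
\end{align}
In particular, for $1\le i\le d$,
\begin{equation}
 (\th_i-\th_0)(\th_{d-i+1}-\th_0)
  =\vth_i(\th_1-\th_0)(\th_d-\th_0)+\sigma_i\sigma_{d-i+1}\,\kappa.   \label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Let $h_k$ be the differences of $\sigma$, so that $h_1=0$ and $h_2=1$. For $k,\ell\ge1$,
\begin{equation}
  g_kg_\ell=g_1g_{k+\ell-1}+h_kh_\ell\,\kappa(f),   \label{eq:vajda}
\end{equation}
because both sides satisfy \eqref{eq:hom} in each of $k$, $\ell$, and they agree for
$k,\ell\in\{1,2\}$. Summing gives \eqref{eq:sum}. For $f=\th$ and $j=d-i+1$ the double sum
telescopes to $\sum_{\ell=0}^{i-1}(\th_{d-\ell}-\th_\ell)$. This is
$\vth_i(\th_d-\th_0)$ by Lemma \ref{lem:ratio} with $n=d$.
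\end{proof}

Equation \eqref{eq:vajda} is the version for \eqref{eq:hom} of the classical Fibonacci
identity named after Tagiuri and Vajda; see \cite{V}.

\section{The split sequences}
\label{sec:split}

In this section we recover some formulas of Terwilliger directly from the matrix $U$.
Triangular matrices of this kind are also computed in \cite[Section 4]{T:Leonard}.

Column $0$ of $U$ is a $\th^*_0$-eigenvector of $A^*$, so we may scale $U$ to make this
column $(1,0,\ldots,0)^t$. Column $j+1$ is $A-\th_jI$ times column $j$, so $U$ is upper
triangular with diagonal entries $1$. The same then holds for $W=U^{-1}$. For $i<j$, the
$(i,j)$-entries of $A^*U=UR$ and $WA^*=RW$ read
$(\th^*_i-\th^*_j)U_{i,j}=\vphi_jU_{i,j-1}$ and
$(\th^*_j-\th^*_i)W_{i,j}=\vphi_{i+1}W_{i+1,j}$. Therefore
\begin{align}
 U_{i,j}&=\prod_{k=i+1}^j\frac{\vphi_k}{\th^*_i-\th^*_k},
 & W_{i,j}&=\prod_{k=i+1}^j\frac{\vphi_k}{\th^*_j-\th^*_{k-1}}
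 && (i\le j).   \label{eq:U}
\end{align}
We scale $\tilde U$ in the same way, and get the same formulas with $\phi_k$ in place of
$\vphi_k$.

\begin{lemma}  {\rm (See \cite[Theorem 17.9]{T:qRacah}.)}  \label{lem:x}
For $1\le i\le d$ the ratio $x_i/(\vphi_i\phi_i)$ is nonzero and depends only on $i$ and
$A^*$.
\end{lemma}

\begin{proof}
Let $v$ be column $d$ of $U$, and let $w$ be row $0$ of $\tilde U^{-1}$. Then
$Av=\th_dv$ and $wA=\th_dw$, so $w(PA-AP)v=0$ for every matrix $P$. Let $P$ be the
diagonal projection onto the coordinates $0,\ldots,i-1$. The only nonzero entries of
$PA-AP$ are $x_i$ at $(i-1,i)$ and $-1$ at $(i,i-1)$. Hence
$x_i=(v_{i-1}/v_i)(w_i/w_{i-1})$. By \eqref{eq:U} these two factors are $\vphi_i$ and
$\phi_i$, each multiplied by a nonzero scalar that depends only on $i$ and $A^*$.
\end{proof}

\begin{lemma}  {\rm (See \cite[Theorems 1.9, 1.11]{T:Leonard}.)}  \label{lem:linear}
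Suppose that $d\ge3$. For $1\le i\le d$,
\begin{align}
 \vphi_i&=\vth_i\phi_1+(\th^*_i-\th^*_0)(\th_{i-1}-\th_d),        \label{eq:F1}\\
 \phi_i&=\vth_i\vphi_1+(\th^*_i-\th^*_0)(\th_{d-i+1}-\th_0),      \label{eq:F2}\\
 \vphi_i&=\vth_i\phi_d+(\th^*_{i-1}-\th^*_d)(\th_i-\th_0),        \label{eq:F3}\\
 \phi_i&=\vth_i\vphi_d+(\th^*_{i-1}-\th^*_d)(\th_{d-i}-\th_d).    \label{eq:F4}
\end{align}
\end{lemma}

\begin{proof}
Put $y_j=x_1U_{1,j}/U_{0,j}$ for $0\le j\le d$, and $z_i=(\th^*_i-\th^*_0)y_{i-1}$ for
$1\le i\le d$. The $(0,j)$-entry of $AU=UL$ is
$(a_0+y_j)U_{0,j}=\th_jU_{0,j}+U_{0,j+1}$, where $U_{0,d+1}=0$. Taking $j=i-1$ and $j=d$,
and using \eqref{eq:U}, we get
\begin{align}
 \vphi_i&=(\th^*_i-\th^*_0)(\th_{i-1}-a_0)-z_i, & y_d&=\th_d-a_0.   \label{eq:row}
\end{align}
We have $z_1=0$, since $U_{1,0}=0$. So the case $i=1$ and its reversal are
\begin{align}
 \vphi_1&=(\th^*_1-\th^*_0)(\th_0-a_0), & \phi_1&=(\th^*_1-\th^*_0)(\th_d-a_0).
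 \label{eq:end}
\end{align}
By \eqref{eq:U}, $z_i=(\th^*_i-\th^*_1)y_i$ for $2\le i\le d$. Thus the $z_i$ obey the
recursion \eqref{eq:sigma}, and so $z_i=z_2\sigma_i$ for $1\le i\le d$. Consider the
recurrent sequence $f_i=(\th^*_i-\th^*_0)y_d-z_2\sigma_i$. It has $f_0=0$ and
$f_1=f_d=(\th^*_1-\th^*_0)y_d=\phi_1$, so $f=\phi_1\vth$ by Lemma \ref{lem:three}. By
\eqref{eq:row}, $\vphi_i=f_i+(\th^*_i-\th^*_0)(\th_{i-1}-\th_d)$. This is \eqref{eq:F1},
and its reversal is \eqref{eq:F2}. To get \eqref{eq:F3} and \eqref{eq:F4}, flip these two
equations and replace $i$ by $d-i+1$.
\end{proof}

\section{A characterization of compatibility}
\label{sec:main}

In this section we prove the main theorem. The following identity takes the place of the
five cases of \cite[Proposition 14.1]{NT}.

\begin{prop}  \label{prop:product}
Suppose that $d\ge3$, and let $r$ be the recurrent sequence with $r_0=r_d=0$ and $r_1=1$.
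For $1\le i\le d$,
\begin{equation}
\begin{split}
 \vphi_i\phi_i=\vth_i^2\,\vphi_d\phi_d
 &+\vth_ir_i\,\frac{\th^*_{i-1}-\th^*_d}{\th^*_0-\th^*_d}\,(\vphi_1\phi_1-\vphi_d\phi_d)\\
 &+(\th^*_i-\th^*_0)(\th^*_{i-1}-\th^*_d)\,\sigma_i\sigma_{d-i+1}\,\kappa.
\end{split}
\label{eq:product}
\end{equation}
\end{prop}

\begin{proof}
Write $u=\th^*_i-\th^*_0$ and $v=\th^*_{i-1}-\th^*_d$. We use \eqref{eq:F3}, then
\eqref{eq:F4} and \eqref{eq:F2}, then \eqref{eq:key}:
\begin{align*}
 \vphi_i\phi_i
 &=\vth_i\phi_d\cdot\phi_i+v(\th_i-\th_0)\cdot\phi_i\\
 &=\vth_i\phi_d\big(\vth_i\vphi_d+v(\th_{d-i}-\th_d)\big)
   +v(\th_i-\th_0)\big(\vth_i\vphi_1+u(\th_{d-i+1}-\th_0)\big)\\
 &=\vth_i^2\,\vphi_d\phi_d+v\,\vth_if_i+uv\,\sigma_i\sigma_{d-i+1}\,\kappa,
\end{align*}
where
\[
 f_i=\phi_d(\th_{d-i}-\th_d)+\vphi_1(\th_i-\th_0)
     +(\th_1-\th_0)(\th_d-\th_0)(\th^*_i-\th^*_0).
\]
This formula defines a recurrent sequence $\{f_i\}_{i=0}^d$ with $f_0=0$. Recall that
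$\vth_1=\vth_d=1$ and $\sigma_1=0$. So the above calculation gives $f_d=0$ at $i=d$, and
$(\th^*_0-\th^*_d)f_1=\vphi_1\phi_1-\vphi_d\phi_d$ at $i=1$. By Lemma \ref{lem:three} we
have $f=f_1r$, and \eqref{eq:product} follows.
\end{proof}

\begin{theorem}  {\rm (See \cite[Theorems 12.2, 14.3]{NT}.)}  \label{thm:main}
With Notation \ref{notation}, conditions {\rm (i)--(iii)} below are equivalent. For
$d\ge3$ they are also equivalent to {\rm (iv)}.
\begin{itemize}
\item[\rm (i)] The Leonard pairs $A,A^*$ and $B,A^*$ are compatible.
\item[\rm (ii)] $x_i=x'_i$ for $1\le i\le d$.
\item[\rm (iii)] $\vphi_i\phi_i=\vphi'_i\phi'_i$ for $1\le i\le d$.
\item[\rm (iv)] $\kappa=\kappa'$, \ $\vphi_1\phi_1=\vphi'_1\phi'_1$, \ and \
$\vphi_d\phi_d=\vphi'_d\phi'_d$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii)
As the $\th^*_i$ are distinct, each condition says that $A-B$ is diagonal.

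(ii) $\Leftrightarrow$ (iii)
This follows from Lemma \ref{lem:x}.

(iii) $\Leftrightarrow$ (iv)
Both conditions include $\vphi_1\phi_1=\vphi'_1\phi'_1$ and
$\vphi_d\phi_d=\vphi'_d\phi'_d$, so assume these. The sequences $\vth$, $r$, $\sigma$
depend only on $A^*$. Hence \eqref{eq:product} gives
\begin{align*}
 \vphi_i\phi_i-\vphi'_i\phi'_i
 &=(\th^*_i-\th^*_0)(\th^*_{i-1}-\th^*_d)\,\sigma_i\sigma_{d-i+1}\,(\kappa-\kappa')
 && (1\le i\le d).
\end{align*}
At $i=2$ the coefficient of $\kappa-\kappa'$ is nonzero by Lemma \ref{lem:three}. So (iii)
holds if and only if $\kappa=\kappa'$.
\end{proof}

For $d=1,2$ the criteria in \cite[Theorem 14.3]{NT} are condition (iii) itself, so both
parts of the main theorem of \cite{NT} are now proved.

\section{Describing the compatible pairs and their companions}
\label{sec:solve}

In this section $d\ge3$, and we solve the equations in Theorem \ref{thm:main}(iv). We work
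with data from the two ends of the array, a point of view due to Nomura
\cite{N:param, N:entries}. Put
\begin{gather*}
 p=(a_0-\th_0)(a_0-\th_d),\qquad m=a_0-a_d,\qquad n=a_0+a_d-\th_0-\th_d,\\
 \lambda=\sigma_d^2\,\kappa(\th^*)/(\th^*_d-\th^*_0)^2 .
\end{gather*}
The scalar $\lambda$ depends only on $A^*$. The flip of \eqref{eq:end} is
\begin{align}
 \vphi_d&=(\th^*_d-\th^*_{d-1})(a_d-\th_d), & \phi_d&=(\th^*_d-\th^*_{d-1})(a_d-\th_0).
 \label{eq:end2}
\end{align}
From \eqref{eq:end} and \eqref{eq:end2},
\begin{align}
 \vphi_1\phi_1&=(\th^*_1-\th^*_0)^2\,p, &
 \vphi_d\phi_d&=(\th^*_d-\th^*_{d-1})^2\,(p-mn).   \label{eq:pp}
\end{align}
We write $X\equiv Y$ if $X-Y$ is a linear combination of $p$ and $mn$ whose coefficients
depend only on $A^*$.

\begin{lemma}  \label{lem:kappamn}
We have $\sigma_d^2\,\kappa\equiv n^2+\lambda m^2$.
\end{lemma}

\begin{proof}
For $i=j=d$ the double sum in \eqref{eq:sum} is
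$d\,g_d+\sum_{k=1}^{d-1}(d-k)(g_{d-k}+g_{d+k})$. As a function of $k\ge 0$, the term
$g_{d-k}+g_{d+k}$ satisfies \eqref{eq:hom} and begins $2g_d,\,\beta g_d$. So the double
sum is $\rho g_d$, where $\rho$ depends only on $\beta$ and $d$. Write
$e=(\th_1-\th_0)(\th_d-\th_{d-1})$ and $D=\th_d-\th_0$, and define $e^*$, $D^*$ likewise
from $\th^*$. Then \eqref{eq:sum} gives
\begin{align*}
 \sigma_d^2\,\kappa&=D^2-\rho e, & \lambda D^{*2}&=D^{*2}-\rho e^*.
\end{align*}
We have $D^2=(m+n)^2-4p\equiv m^2+n^2$. By \eqref{eq:F1}, \eqref{eq:F2} at $i=d$, followed
by \eqref{eq:pp}, \eqref{eq:end}, \eqref{eq:end2},
\[
 D^{*2}e=(\phi_d-\vphi_1)(\phi_1-\vphi_d)\equiv\vphi_1\vphi_d+\phi_1\phi_d
 =e^*(m^2+mn-2p)\equiv e^*m^2 .
\]
Therefore $\sigma_d^2\,\kappa\equiv n^2+(1-\rho e^*/D^{*2})m^2=n^2+\lambda m^2$.
\end{proof}

\begin{theorem}  \label{thm:solve}
The Leonard pairs $A,A^*$ and $B,A^*$ are compatible if and only if $p'=p$ and at least
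one of {\rm (i)--(iii)} holds:
\begin{itemize}
\item[\rm (i)] $(m',n')=\pm(m,n)$;
\item[\rm (ii)] $\lambda\ne0$, and $(m',n')=(n/\omega,\,\omega m)$ for a square root
$\omega$ of $\lambda$ in the algebraic closure of $\F$;
\item[\rm (iii)] $\lambda=0$ and $n'=n=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Recall that $\sigma_d\neq0$. By \eqref{eq:pp} and Lemma \ref{lem:kappamn},
Theorem \ref{thm:main}(iv) is equivalent to
\begin{align*}
 p'&=p, & m'n'&=mn, & n'^2+\lambda m'^2&=n^2+\lambda m^2 .
\end{align*}
Each of (i)--(iii) implies the last two equations. Conversely, assume those equations.
If $\lambda=0$ then $n'=\pm n$, which gives (i) for $n\ne0$ and (iii) for $n=0$. If
$\lambda=\omega^2\ne0$ then $(n'+\omega m')^2=(n+\omega m)^2$. So for some sign
$\varepsilon$ the pairs $(n',\omega m')$ and $(\varepsilon n,\varepsilon\omega m)$ have
the same sum and the same product. They agree up to order, which gives (i) or (ii).
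\end{proof}

We finish by recovering $B$ and the companion $K=A-B$ from a solution $(m',n')$. The
entry $a'_0$ is free, since a scalar matrix may be added to $B$. We have $a'_d=a'_0-m'$.
The scalars $a'_0-\th'_0$ and $a'_0-\th'_d$ are the roots of $t^2-(m'+n')t+p$, and
exchanging the roots amounts to reversal. Now \eqref{eq:end}, \eqref{eq:end2} give
$\vphi'_1$, $\phi'_1$, $\phi'_d$, and \eqref{eq:F2} at $i=d$ gives $\th'_1$.
Lemma \ref{lem:three} gives every $\th'_i$, and \eqref{eq:F1}, \eqref{eq:F2} give every
$\vphi'_i$, $\phi'_i$. By the existence part of \cite[Theorem 1.9]{T:Leonard}, which we
need only here, a sequence over $\F$ that satisfies \eqref{eq:F1}, \eqref{eq:F2} and
Lemma \ref{lem:parray}(i),(iv) is a parameter array. So a solution comes from some
$B\in\Omega$ exactly when these steps stay in $\F$ and produce distinct $\th'_i$ and
nonzero $\vphi'_i$, $\phi'_i$. Finally, the diagonal of $AU=UL$ gives
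$a_i=\th_i+U_{i,i+1}-U_{i-1,i}$ (compare \cite[Theorem 17.8]{T:qRacah}). Hence
\begin{align*}
 K_{i,i}&=\th_i-\th'_i+\frac{\vphi_i-\vphi'_i}{\th^*_i-\th^*_{i-1}}
          +\frac{\vphi_{i+1}-\vphi'_{i+1}}{\th^*_i-\th^*_{i+1}} && (0\le i\le d),
\end{align*}
where terms with an index out of range are omitted. These entries are evaluated in the
variables of each type in \cite[Sections 18, 21, 24, 27, 30]{NT}; we do not repeat those
lists.

{\small
\bigskip\noindent
{\bf Keywords.}
Leonard pair, compatibility, companion, split sequence, recurrent sequence.

\noindent
{\bf 2020 Mathematics Subject Classification.}
05E30, 15A21.
}

\end{document}
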